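\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}

\title{The typical structure of extremal graphs\\ for the location-domination conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the structure of almost all twin-free graphs on $n$ vertices, without isolated vertices, whose location-domination number is at least $n/2$. For even $n$, all but an exponentially small proportion of them arise from one explicit construction, which glues an edge-labelled tree to an arbitrary graph. This gives an asymptotic formula for their number. We also show that the maximum locating power of a $k$-partition is, in the worst case, $n+k-1$ or $n+k$ for every $k\geq 6$. This answers a question of Bousquet, Chuet, Falgas-Ravry, Jacques and Morelle up to an additive error of one, and exactly for odd $n$.
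\end{abstract}

\section{Introduction}
\subsection{Background and results}

A classical theorem of Ore~\cite{ore} says that an $n$-vertex graph without isolated vertices has a dominating set of size at most $n/2$. Apart from the $4$-cycle, the connected graphs attaining this bound are the \emph{coronas}, obtained from a graph by attaching a leaf to each vertex~\cite{px}. Garijo, Gonz\'alez and M\'arquez~\cite{ggm} proposed an analogue of Ore's bound for the locating-dominating sets of Slater~\cite{slater} (definitions are collected in Section~\ref{section: defs}).

\begin{conjecture}\label{conjecture: ld}
Every twin-free graph $G$ on $n$ vertices without isolated vertices satisfies $LD(G)\leq n/2$.
\end{conjecture}

\noindent The best published general bound that we know is $\lceil 5n/8\rceil$, due to Bousquet, Chuet, Falgas-Ravry, Jacques and Morelle~\cite{bcfjm}; see also~\cite{cfhl}. The case of equality was studied by Foucaud, Henning, L\"owenstein and Sasse~\cite{fhls}. They characterised the extremal trees and gave many other extremal graphs, among them coronas, complements of half graphs and their joins, and graphs assembled from attachable gadgets. This variety suggests that the extremal family is hard to describe.

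Our main result shows that the family nevertheless has a simple typical member, in the sense of Erd\H{o}s, Kleitman and Rothschild~\cite{ekr}. Let $A$ and $B$ be disjoint sets of size $m$. Let $T$ be a tree on $A\cup\{\infty\}$, where $\infty$ is an auxiliary root, and label the edges of $T$ bijectively by $B$. Put an arbitrary graph on $B$, and give each $a\in A$ as its neighbourhood the set of labels on the path from $a$ to $\infty$. We call the resulting graph on $A\cup B$ a \emph{tree-corona}. Its location-domination number is exactly $m$ (Claim~\ref{claim: rank}). Coronas are the case where $T$ is a star centred at $\infty$, and the extremal trees of~\cite{fhls} are tree-coronas in which $T$ has height at most two.

Write $\cG(n,\ell)$ for the set of twin-free graphs $G$ on $\{1,\dots,n\}$ that have no isolated vertex and satisfy $LD(G)\geq \ell$.

\begin{theorem}\label{theorem: main}
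Let $n=2m\to\infty$. All but a $2^{-n/2+o(n)}$ proportion of the graphs in $\cG(n,m)$ are tree-coronas, and
\[
|\cG(n,m)|=(1+o(1))\,\frac{(2m)!}{m!}\,(m+1)^{m-1}\,2^{\binom m2}.
\]
\end{theorem}

\noindent The exponent $n/2$ is best possible (Section~\ref{section: remarks}). We deduce Theorem~\ref{theorem: main} from a stability result that also covers odd $n$ and graphs slightly below the bound. It involves \emph{arboreal partitions}, a forest-like structure defined in Section~\ref{section: defs}. Each such partition has a rank, and this rank is always a lower bound on $LD(G)$. We show that near $n/2$ this is almost always the reason why $LD(G)$ is large.

\begin{theorem}\label{theorem: stability}
Let $\ell=\ell(n)$ be an integer with $0\leq n-2\ell=o(\sqrt n)$. All but a $2^{-n/2+o(n)}$ proportion of the graphs in $\cG(n,\ell)$ have an arboreal partition of rank at least $\ell$.
\end{theorem}

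\begin{remark}
These theorems do not assume Conjecture~\ref{conjecture: ld}. They are statements about almost all graphs: they do not prove the conjecture for every graph, and they do not list every extremal graph.
\end{remark}

Arboreal partitions also help with a problem from~\cite{bcfjm}. For a vertex set $A$, let $s(A)$ be the number of distinct sets $N(v)\cap A$ with $v\notin A$. Let $s_k(G)$ be the maximum of $s(A_1)+\dots+s(A_k)$ over partitions of $V(G)$ into $k$ non-empty sets, and let $s_k(n)$ be the minimum of $s_k(G)$ over twin-free graphs of order $n$. The authors of~\cite{bcfjm} asked for the value of $s_k(n)$, and in particular whether $\max_k s_k(n)$ is linear in $n$.

\begin{theorem}\label{theorem: sk}
For $6\leq k\leq n$ we have $n+k-1\leq s_k(n)\leq n+k$, and $s_k(n)=n+k-1$ when $n$ is odd. The upper bound holds for all $k\leq n$ when $n\geq 4$, so $\max_k s_k(n)$ is linear.
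\end{theorem}

\subsection{Definitions and notation}\label{section: defs}

Let $G$ be a graph on a set $V$ of $n$ vertices. We put $V^+=V\cup\{\infty\}$, where $\infty$ is a new vertex with $N(\infty)=\emptyset$. A vertex $w\in V$ \emph{distinguishes} two other vertices of $V^+$ if it is adjacent to exactly one of them. The graph is \emph{twin-free} if any two vertices of $V$ are distinguished by some vertex. If it also has no isolated vertex, then the same is true of any two vertices of $V^+$.

For $S\subseteq V$, the \emph{$S$-classes} are obtained by grouping the vertices outside $S$ according to their neighbourhood in $S$. There are $s(S)$ such classes in $V\setminus S$, and we write $s^+(S)$ for their number in $V^+\setminus S$. The set $S$ is \emph{locating} if $s(S)=n-|S|$, and \emph{locating-dominating} if $s^+(S)=n+1-|S|$. The \emph{location-domination number} $LD(G)$ is the least size of a locating-dominating set. Given any $S$, choose one vertex from each $S$-class in $V^+\setminus S$, with $\infty$ among the choices. The vertices not chosen form a locating-dominating set. Hence
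\begin{equation}\label{eq: max}
LD(G)=n+1-\max_{S\subseteq V}s^+(S).
\end{equation}

Let $\cP$ be a partition of $X$, where $X$ is $V$ or $V^+$. A vertex $w$ \emph{splits} a block $K$ of $\cP$ if it distinguishes two vertices of $K\setminus\{w\}$. We then call $w$ a \emph{splitter}. The partition is \emph{arboreal} if
\begin{itemize}
\item[(A1)] every splitter forms a block on its own;
\item[(A2)] no vertex splits two different blocks;
\item[(A3)] no two splitters cut a block into four non-empty pieces according to adjacency.
\end{itemize}
Its \emph{rank} is $|X|-|\cP|$. Unless stated otherwise $X=V^+$, as in Theorem~\ref{theorem: stability}. For $W\subseteq V$, let $\cP/W$ be the partition of $X\setminus W$ into the non-empty intersections of blocks of $\cP$ with $W$-classes.

The name comes from a theorem of Buneman~\cite{buneman}. Consider a finite list of bipartitions of a finite set $K$ into non-empty parts, no two of which cut $K$ into four non-empty pieces. Then there are a tree, a map from $K$ to its nodes, and a bijection between its edges and the list, such that deleting an edge separates $K$ according to the corresponding bipartition. (Repetitions in the list are realised by subdividing edges.) So every non-singleton block $K$ of an arboreal partition has a \emph{tree} whose edges are labelled by the splitters of $K$. In particular,
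\begin{equation}\label{eq: tree}
\text{any $j$ splitters of $K$ cut $K$ into at most $j+1$ pieces.}
\end{equation}
If any two vertices of $K$ are distinguished by some vertex, then they occupy different nodes of the tree, and the splitters induce at least $|K|-1$ different bipartitions of $K$.

\section{Proof of Theorems~\ref{theorem: main} and~\ref{theorem: stability}}

Throughout this section we write $r=n-\ell$ and $q=n-2\ell$. By~\eqref{eq: max}, every $G\in\cG(n,\ell)$ satisfies
\begin{equation}\label{eq: bound}
s^+(S)\leq r+1\qquad\text{for all }S\subseteq V.
\end{equation}
The plan is as follows. An arboreal partition of rank $\ell$ leaves a graph on $r$ vertices to be chosen freely. We first show that most graphs in $\cG(n,\ell)$ have an arboreal partition of rank close to $\ell$. We then show that if rank $\ell$ cannot be reached, only $r-1$ vertices are really free, which costs a factor of about $2^{-r}$.

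\begin{claim}\label{claim: test}
Let $\cP$ be a partition of $V$ or of $V^+$. If $|\cP/W|\leq|\cP|$ whenever $|W|\leq 2$, then $\cP$ is arboreal. If $\cP$ is arboreal, then $|\cP/W|\leq|\cP|$ for every $W\subseteq V$.
\end{claim}
\begin{proof}
If $w$ violates (A1), then passing to $\cP/\{w\}$ destroys no block and divides at least one. So assume (A1). A vertex violating (A2) destroys one block and divides two. A pair violating (A3) destroys two blocks and turns another into four. In each case the number of blocks increases.

Conversely, let $\cP$ be arboreal. By (A2) and~\eqref{eq: tree}, the number of extra pieces created by $W$ is at most the number of splitters in $W$. By (A1), at least this many blocks disappear.
\end{proof}

\begin{claim}\label{claim: rank}
If $G$ has an arboreal partition of rank $\rho$, then $LD(G)\geq\rho$. A tree-corona has location-domination number $n/2$. If $G$ is twin-free without isolated vertices, then $\rho\leq n/2$, and equality forces $G$ to be a tree-corona.
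\end{claim}
\begin{proof}
Let $\cP$ be the partition. We have $s^+(S)\leq|\cP/S|\leq|\cP|=n+1-\rho$ for all $S$, so the first assertion follows from~\eqref{eq: max}. In a tree-corona, $A\cup\{\infty\}$ and the singletons of $B$ form an arboreal partition of rank $n/2$, while $B$ is locating-dominating.

If $G$ is twin-free without isolated vertices, there are at least $\rho$ splitters. Each of them is a block, and the block of $\infty$ is a further one. Thus $n+1-\rho\geq\rho+1$. In the case of equality there is a set $B$ of exactly $\rho$ splitters, and just one other block $A\cup\{\infty\}$. The tree of this block has $\rho+1$ nodes, so all of them are occupied. A vertex $b\in B$ is adjacent to $a\in A$ exactly when its edge separates $a$ from $\infty$. Finally $A$ is independent, since no vertex of $A$ distinguishes another from $\infty$.
\end{proof}

The next claim produces arboreal partitions. Maximising the number of classes in order to obtain property (A1) is an idea from~\cite{ggm,fhls,bcfjm}. The random choice of a distinguishing set goes back to Babai~\cite{babai}.

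\begin{claim}\label{claim: far}
Let $G\in\cG(n,\ell)$, and let $k\geq 0$ and $1\leq d\leq n$ be integers. Suppose $X\subseteq V^+$ has at least $r+1-k$ elements and $|N(x)\triangle N(y)|>d$ for all distinct $x,y\in X$. Then $G$ has an arboreal partition of rank at least $\ell-2k-O((n\log n)/d)$.
\end{claim}
\begin{proof}
Let $R$ consist of $\lceil 3(n\ln n)/d\rceil$ independent uniformly random vertices of $V$. A fixed set $N(x)\triangle N(y)$ is missed with probability at most $n^{-3}$. So for some choice of $R$, the sets $N(x)\cap R$ with $x\in X$ are all different. Then $s^+(R)\geq r+1-k-|R|$.

Starting from $S=R$, add one or two vertices to $S$ at a time for as long as this increases $s^+(S)$. By~\eqref{eq: bound} there are at most $k+|R|$ steps, so in the end $|S|\leq 2k+3|R|$. Let $\cP$ consist of the $S$-classes and the singletons of $S$. For $|W|\leq 2$ we have
\begin{equation}\label{eq: local max}
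|\cP/W|=s^+(S\cup W)+|S\setminus W|\leq s^+(S)+|S|=|\cP|,
\end{equation}
so $\cP$ is arboreal by Claim~\ref{claim: test}. Its rank is $n+1-s^+(S)-|S|\geq\ell-|S|$.
\end{proof}

For $u\in S$, an \emph{$S$-private pair} of $u$ is a pair of vertices of $V^+\setminus S$ that is distinguished by $u$ and by no other vertex of $S$. We use the following form of Bondy's argument~\cite{bondy}. Let $\cQ$ be a partition of $V^+\setminus S$ whose blocks are unions of $S$-classes. If $j$ vertices of $S$ each have an $S$-private pair inside some block of $\cQ$, then
\begin{equation}\label{eq: bondy}
s^+(S)\geq|\cQ|+j.
\end{equation}
Indeed, if we refine $\cQ$ by these vertices one at a time, each step divides the block containing the current private pair.

Now let $G\in\cG(n,\ell)$ have an arboreal partition of rank $\rho$. A \emph{basis} is an inclusion-minimal set $U$ of splitters that distinguishes any two vertices of the same block. By minimality, each $u\in U$ has a $U$-private pair inside a block. Choose one such pair for each $u$. The chosen pairs form a forest, since adjacency to a given $u$ cannot change exactly once around a cycle. Hence $|U|\leq\rho$. As $|U|\geq\rho$ by~\eqref{eq: tree}, we have $|U|=\rho$, and the chosen pairs form a spanning tree of each block.

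For $d\geq1$, join $x,y\in V^+$ whenever $|(N(x)\triangle N(y))\cap U|\leq d$, and call the connected components the \emph{$d$-clusters} of $U$. By the previous paragraph, each block lies inside a $d$-cluster. The following claim is the key step: it upgrades an approximate structure to an exact one.

\begin{claim}\label{claim: key}
Let $G\in\cG(n,\ell)$, and let $U$ be a basis of an arboreal partition of $G$. If $U$ has at least $r+1$ different $3$-clusters, then these clusters form an arboreal partition of rank $\ell$.
\end{claim}
\begin{proof}
Let $\cC$ be the partition into $3$-clusters, and let $c\leq|U|$ be the number of clusters contained in $U$. Apply~\eqref{eq: bondy} with $S=U$ to the restriction of $\cC$ to $V^+\setminus U$. Together with~\eqref{eq: bound}, this gives
\[
r+1\geq s^+(U)\geq|\cC|-c+|U|\geq|\cC|\geq r+1.
\]
So equality holds throughout. Thus $\cC$ has rank $\ell$, we have $s^+(U)=r+1$, and each vertex of $U$ is a cluster on its own. By Claim~\ref{claim: test}, it remains to show that $|\cC/W|\leq r+1$ for every $W\subseteq V$ with $|W|\leq2$.

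Start with $S=U\cup W$. Adding a vertex to a set destroys at most one class, so $s^+(S)\geq r-1$. As long as some $u\in S\setminus W$ has no $S$-private pair, delete it from $S$. Such a deletion merges no classes. For each of the first three deletions, $u$ also becomes a new class. Indeed, for every other $x\in V^+$ the set $N(u)\triangle N(x)$ contains at least four vertices of $U$, and one of them is still in $S$. Three deletions would therefore give $s^+(S)\geq r+2$, contrary to~\eqref{eq: bound}. So the process stops with $|U\setminus S|\leq2$, and every vertex of $S\setminus W$ then has an $S$-private pair.

Let $\cQ$ be the restriction of $\cC/W$ to $V^+\setminus S$. At most $|S\setminus W|$ blocks of $\cC/W$ are lost in this restriction. Consider two vertices outside $S$ that are in the same $S$-class, or that form an $S$-private pair of a vertex of $S\setminus W$. Their neighbourhoods agree on $W$ and differ in at most three vertices of $U$, so they lie in the same block of $\cQ$. Hence~\eqref{eq: bondy} applies with $j=|S\setminus W|$, and
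\[
|\cC/W|\leq|\cQ|+|S\setminus W|\leq s^+(S)\leq r+1.\qedhere
\]
\end{proof}

We turn to counting. Put $\Phi=n!\,\ell^{\ell}/\ell!$.

\begin{claim}\label{claim: upper}
Let $t,k,d$ be positive integers, and suppose $\tau=q+t+k$ is at most $n/10$. Consider the graphs in $\cG(n,\ell)$ that have an arboreal partition of rank between $\ell-t$ and $\ell$, with a basis having at most $r+1-k$ different $d$-clusters. Their number is at most
\[
\Phi\cdot 2^{\binom{r-k}{2}+O(\tau^2+\tau d\log n)}.
\]
\end{claim}
\begin{proof}
We encode such a graph. Let $\rho$ be the rank, $U$ the basis and $b$ the number of splitters. There are $n+1-\rho$ blocks, so $\rho\leq b\leq n-\rho$.

\emph{The forest.} Let $F$ consist of the trees of the non-singleton blocks, together with an isolated node for each singleton block that is not a splitter. It has $b$ edges and $n+1-\rho-b$ components, and hence $n+1-\rho$ nodes. Each of the $n+1-b$ non-splitters occupies its own node, and we number the unoccupied nodes arbitrarily. By Cayley's formula there are at most $(p+1)^{p-1}$ forests on $p$ labelled nodes. So, given $\rho$ and $b$, the number of choices for the splitters and for $F$ with its edge labels is at most
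\[
\binom nb\, b!\,(n+2-\rho)^{n-\rho}\leq\frac{n!}{(\ell-t)!}\,(\ell+q+t+2)^{\ell+q+t}\leq\Phi\, n^{O(\tau)}.
\]
By (A1), each block is a clique or an independent set. We record $\rho$, $b$, the $b-\rho=O(\tau)$ splitters outside $U$, and the type of each of the $O(\tau)$ non-singleton blocks. This contributes another factor $n^{O(\tau)}$.

Given these data, the adjacency of a vertex $w$ to one vertex of a block not containing $w$ determines its adjacency to the whole block. Represent the block of $\infty$ by $\infty$, and every other block by its least element. It now suffices to determine the adjacencies between representatives. The representatives other than $\infty$ are the vertices of $U$ and a set $Q$ of $n-2\rho=O(\tau)$ further vertices.

\emph{The representatives.} There are $r+1+(\ell-\rho)$ blocks and at most $r+1-k$ clusters. So we can choose an auxiliary forest on the set of blocks with exactly $\ell-\rho+k\leq\tau$ edges, each witnessed by vertices $x,y$ in its two blocks with $|(N(x)\triangle N(y))\cap U|\leq d$. Choose a root in each of its $r+1-k$ components, making the block of $\infty$ a root. Let $J$ be the set of representatives of the non-root blocks, so $|J|\leq\tau$. We record
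\begin{itemize}
\item the set $J$, the witnesses $x,y$, and the sets $(N(x)\triangle N(y))\cap U$, in $n^{O(\tau d)}$ ways;
\item the graph induced by the representatives of roots other than $\infty$, in $2^{\binom{r-k}{2}}$ ways;
\item the graph induced by $Q\cup J$, in $2^{O(\tau^2)}$ ways.
\end{itemize}
Every pair of representatives whose adjacency is still unknown contains a vertex $u\in U\setminus J$. Such a vertex represents a root, so we know whether $u\in N(x)$ for every representative $x$ of a root (including $x=u$ and $x=\infty$). This information spreads through each block by means of $F$, and along each auxiliary edge by means of the recorded set. Hence all of $N(u)$ is determined, and so is the graph.
\end{proof}

\begin{claim}\label{claim: lower}
As $n\to\infty$ with $1\leq\ell\leq n/2$, we have
\[
|\cG(n,\ell)|\geq(1-o(1))\,\frac{n!}{\ell!\,q!}\,(\ell+1)^{\ell-1}\,2^{\binom r2}.
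\]
\end{claim}
\begin{proof}
Choose a set $A\subseteq V$ of size $\ell$, a tree $T$ on $A\cup\{\infty\}$, an injective labelling of $E(T)$ by $V\setminus A$, and a graph $H$ on $V\setminus A$. The number of choices is $\binom n\ell(\ell+1)^{\ell-1}\frac{r!}{q!}2^{\binom r2}$, which is the main term above. Extend $H$ to a graph $G$ by joining each $a\in A$ to the labels on its path to $\infty$. Then $A\cup\{\infty\}$ and the remaining singletons form an arboreal partition of rank $\ell$, so $LD(G)\geq\ell$.

A uniformly random tree on $p$ labelled nodes has height $O(\sqrt p)$ in probability~\cite{rs}. So for all but an $o(1)$ proportion of the choices, $T$ has height less than $r/3$, while $H$ is twin-free with minimum degree at least $r/3$. For these choices $A$ is the set of vertices of degree less than $r/3$. The sets $N(a)$ determine the labelled tree, because $N(a')\subseteq N(a)$ exactly when $a'$ lies on the path from $a$ to $\infty$. Thus different choices give different graphs. The vertices of $A$ have distinct non-empty neighbourhoods, and twins have equal degrees, so $G$ is twin-free and has no isolated vertex.
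\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: stability}]
Let $M=\Phi\,2^{\binom r2}$. Since $q=o(\sqrt n)$, Claim~\ref{claim: lower} gives $|\cG(n,\ell)|\geq M\,2^{-o(n)}$. Call $G\in\cG(n,\ell)$ \emph{bad} if it has no arboreal partition of rank at least $\ell$. We count the bad graphs in three rounds.

\emph{Round 1.} Let $d_1=\lceil n^{0.5}\rceil$ and $k_1=\lceil n^{0.55}\rceil$. Take a maximal set $X\subseteq V$ such that $|N(x)\triangle N(y)|>d_1$ for all distinct $x,y\in X$. (Maximal sets of this kind are used for counting graphs in~\cite{abbm}.) For each $v\notin X$ record a vertex $x\in X$ with $|N(v)\triangle N(x)|\leq d_1$, together with the set $N(v)\triangle N(x)$. With $X$ and $G[X]$, these records determine $G$: they give first the sets $N(v)\cap X$, then the sets $N(x)$, and then the sets $N(v)$. So the number of graphs with $|X|\leq r-k_1$ is at most
\[
2^{n}\,2^{\binom{r-k_1}{2}}\,n^{O(nd_1)}=2^{\binom r2-\Omega(n^{1.55})}.
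\]
By Claim~\ref{claim: far}, every other graph in $\cG(n,\ell)$ has an arboreal partition of rank at least $\ell-t_1$, where $t_1=O(n^{0.55})$.

\emph{Round 2.} For each remaining bad graph, fix such a partition and a basis. Let $d_2=\lceil n^{0.7}\rceil$ and $k_2=\lceil n^{0.35}\rceil$. By Claim~\ref{claim: upper} with $\tau=O(n^{0.55})$, the number of these graphs with at most $r+1-k_2$ different $d_2$-clusters is at most
\[
M\,2^{-\Omega(n^{1.35})+O(n^{1.1}+n^{1.25}\log n)}=M\,2^{-\Omega(n^{1.35})}.
\]
In each of the other graphs, apply Claim~\ref{claim: far} to a set containing one vertex from every $d_2$-cluster. This gives an arboreal partition of rank at least $\ell-t_2$, where $t_2=O(n^{0.35})$.

\emph{Round 3.} For each bad graph still remaining, fix this new partition and a basis. By Claim~\ref{claim: key}, the basis has at most $r$ different $3$-clusters. Apply Claim~\ref{claim: upper} with $k=1$, $d=3$ and $\tau=q+t_2+1=o(\sqrt n)$. The number of these graphs is at most $M\,2^{-(r-1)+o(n)}$.

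Since $r\geq n/2$, there are at most $M\,2^{-n/2+o(n)}$ bad graphs in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
The first assertion follows from Theorem~\ref{theorem: stability} with $\ell=m$ and Claim~\ref{claim: rank}. By their definition, there are at most $\binom{2m}{m}\,m!\,(m+1)^{m-1}2^{\binom m2}$ tree-coronas on $2m$ labelled vertices. This gives the upper bound on $|\cG(n,m)|$, and Claim~\ref{claim: lower} gives the lower bound.
\end{proof}

\section{Proof of Theorem~\ref{theorem: sk}}

For the upper bound, let $n=2m\geq4$ and take the half graph, with vertices $a_1,\dots,a_m,b_1,\dots,b_m$ and edges $a_ib_j$ for $i\leq j$. It is twin-free. For any vertex set $A$, the sets $N(a_i)\cap A$ form a chain of subsets of $A\cap\{b_1,\dots,b_m\}$, and symmetrically for the sets $N(b_j)\cap A$. At most $|A|$ different non-empty sets arise, so $s(A)\leq|A|+1$ and $s_k(n)\leq n+k$. For odd $n$, add an isolated vertex $z$ to a half graph. Then $s(A)\leq|A\setminus\{z\}|+1$, so $s_k(n)\leq n+k-1$.

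For the lower bound, let $G$ be twin-free of order $n\geq k\geq6$. Call $\sum_i s(A_i)$ the \emph{power} of a partition $\{A_i\}$ of $V$.

\begin{claim}\label{claim: three}
There is a partition of $V$ into at most three non-empty sets whose power is at least $n$.
\end{claim}
\begin{proof}
Let $S$ be inclusion-minimal among the sets maximising $s(S)$. Let $P$ be the union of the $S$-classes in $V\setminus S$ of size at least two, and let $C=V\setminus(S\cup P)$. Arguing as in~\eqref{eq: local max} with $s$ in place of $s^+$, the $S$-classes and the singletons of $S$ form an arboreal partition of $V$. Its rank is $\rho=n-|S|-s(S)$.

For $Y\subseteq V\setminus S$, let $\operatorname{rk}(Y)$ be the real rank of the adjacency matrix between $S$ and $Y$. Suppose the row of some $v\in S$ in the matrix for $Y=V\setminus S$ were a linear combination of the other rows. Then deleting $v$ from $S$ would merge no classes, contradicting the choice of $S$. Therefore $\operatorname{rk}(P)+\operatorname{rk}(C)\geq\operatorname{rk}(V\setminus S)=|S|$.

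A matrix has at least as many distinct rows as its rank. So the vertices of $S$ have at least $\operatorname{rk}(C)$ different neighbourhoods in $C$, and at least $\operatorname{rk}(P)$ in $P$. The latter are unions of blocks. The splitters lie outside $P$ and provide at least $\rho$ further neighbourhoods in $P$, since each splits exactly one block, and each block $K$ is split in at least $|K|-1$ different ways. Hence
\[
s(S)+s(P)+s(C)\geq(n-|S|-\rho)+(\rho+\operatorname{rk}(P))+\operatorname{rk}(C)\geq n.
\]
An empty set among $S,P,C$ can be discarded, as the corresponding term of the lower bound is then zero. (The set $S$ is non-empty, because $s(\{v\})=2>s(\emptyset)$ for some $v$.)
\end{proof}

Every set $A$ with $|A|\geq2$ contains a vertex $v$ such that
\begin{equation}\label{eq: peel}
s(A\setminus\{v\})\geq\min\{s(A),|A|\}.
\end{equation}
This is Bondy's theorem~\cite{bondy}. To see it, pick vertices of $A$ one at a time, each dividing a current class of $V\setminus A$. At most $|A|-1$ picks are needed to reach $\min\{s(A),|A|\}$ classes, and we let $v$ be a vertex that was not picked. Also $s(\{v\})=2$ unless $v$ is isolated or universal, in which case $s(\{v\})=1$. As $G$ is twin-free, there is at most one such exceptional vertex.

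Call a part $A$ \emph{poor} if $|A|\geq2$ and $s(A)\leq|A|$. Start with the partition from Claim~\ref{claim: three}, which has $k_0\leq3$ parts, and repeat the following step $k-k_0$ times. Choose a part $A$ with $|A|\geq2$, poor if possible, and replace it by $A\setminus\{v\}$ and $\{v\}$, with $v$ as in~\eqref{eq: peel}.

Suppose a poor part is available at every step. Then each step increases the power by at least $2$, except that one step may increase it by only $1$. The final power is at least $n+2(k-k_0)-1\geq n+k-1$.

Otherwise there is a moment at which no part is poor, and by~\eqref{eq: peel} no part is poor afterwards. In the final partition every part $A$ then has $s(A)\geq|A|+1$, except possibly for one singleton with $s(A)=|A|$. Again the power is at least $n+k-1$.\qed

\section{Concluding remarks}\label{section: remarks}

The error term in Theorem~\ref{theorem: main} is sharp. Take a tree-corona on $2m-4$ vertices as in Claim~\ref{claim: lower}, with $T$ of height less than $m/10$. Add a path on four new vertices, and join all four to the same set of at least $m/3$ vertices of $B$. The result is twin-free. A locating-dominating set must contain two vertices of the path and, by~\eqref{eq: tree}, at least $m-2$ vertices of $A\cup B$. So the graph belongs to $\cG(2m,m)$. In a tree-corona on $2m$ vertices, the degrees of the $m$ vertices of the tree form an interval of integers starting at $1$. Here exactly $m-2$ vertices have degree less than $m/10$ and all others have degree at least $m/4$, so the graph is not a tree-corona. Since $\binom{m-2}{2}+(m-2)=\binom m2-(m-1)$, these graphs make up at least a $2^{-m}n^{-O(1)}$ proportion of $\cG(2m,m)$.

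Conjecture~\ref{conjecture: ld} arose from Boutin's question~\cite{boutin} on how far the metric dimension of a connected graph can exceed its determining number. It is conjectured in~\cite{ggm} (Conjecture~1 of the arXiv version) that the largest difference is $\lfloor n/2\rfloor-1$ for all large $n$. A small change to the construction given there shows that this fails for every odd $n=2m+1\geq15$. Take the corona of an $m$-vertex tree with no non-trivial automorphism, add an isolated vertex $z$, and pass to the complement. This graph has no non-trivial automorphism, so its determining number is $0$. It has diameter two, so its resolving sets are its locating sets, and these are unchanged by complementation. The leaves of the corona together with $z$, and the remaining singletons, form an arboreal partition of $V$ of rank $m$. By Claim~\ref{claim: test}, every locating set has size at least $m=\lfloor n/2\rfloor$.

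Finally, Round~1 and Claim~\ref{claim: lower} do not use any bound on $q$. So for every $1\leq\ell\leq n/2$, almost all graphs in $\cG(n,\ell)$ have an arboreal partition of rank at least $\ell-O(n^{0.55})$. We do not know whether the error term can be removed throughout the linear range.

\begin{question}
Fix $0<\alpha<1/2$. Do almost all graphs in $\cG(n,\lfloor\alpha n\rfloor)$ have an arboreal partition of rank at least $\lfloor\alpha n\rfloor$?
\end{question}

\end{document}
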